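\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mg}{m_{3/2}}
\newcommand{\C}{{\cal C}}
\newcommand{\hc}{{\rm h.c.}}

\begin{document}

\title{\bf Minimal Supergravity from\\ a Softly Broken Shift Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relation $m_0=\mg$ of minimal supergravity is usually thought to be
unprotected by any symmetry. We show that, for squarks and sleptons, it
follows from a complex shift symmetry of the Polonyi field. The symmetry is
respected by all gauge and Yukawa interactions and is broken only by
superpotential mass terms, of size $Q_0$, and by the Polonyi superpotential.
No flavor symmetry is imposed, and the cutoff $M_*$ may lie below the Planck
scale. To all orders in perturbation theory, flavor violation from the cutoff
is of relative order $Q_0^2/M_*^2$. This can be $10^{-8}$, against $10^{-2}$
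in large-cutoff supergravity. Light gauginos, light higgsinos and a definite
$B$ term are retained, and one Higgs mixing angle lets the electroweak
symmetry break without a special value of the top mass.
\end{abstract}

\section{Introduction}

Minimal supergravity (mSUGRA)~\cite{Nilles} gives every squark and slepton
the gravitino mass, $m_0=\mg$, and so avoids large flavor-changing neutral
currents (FCNC's). This relation is spoiled by the operator
\begin{equation}
 K\supset \frac{c_{ij}}{M_*^2}|Z|^2\Phi_i^\dagger\Phi_j ,
 \qquad
 \delta m^2_{ij}=-3c_{ij}\frac{M_G^2}{M_*^2}\,\mg^2 ,
 \label{eq:bad}
\end{equation}
where $Z$ is the Polonyi field, $\Phi_i$ are visible fields, $M_*$ is the
cutoff and $M_G\simeq2.4\times10^{18}$~GeV. It is commonly held that no
symmetry forbids this operator~\cite{lore}.

Ibe, Izawa and Yanagida~\cite{IIY} proposed to suppress it by a large cutoff,
$M_*\simeq4\pi M_G$ (see also Ref.~\cite{LC}). They obtained a spectrum in
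which $m_0$ is well above the gaugino masses $M_i$ and the higgsino mass
$\mu$. They found it compatible with electroweak symmetry breaking and with
the Giudice--Masiero (GM) term~\cite{GM}. However, Eq.~(\ref{eq:bad}) is then
still $2\times10^{-2}c_{ij}\,\mg^2$, and the cutoff lies above the energy at
which graviton exchange violates tree-level unitarity.%
\footnote{That energy is given by $E^2=160\pi M_G^2/N$ with
$N=\frac23N_s+N_f+4N_V$, for $N_s$ complex scalars, $N_f$ Weyl fermions and
$N_V$ vectors~\cite{HW}. The minimal supersymmetric standard model (MSSM) has
$N=425/3$, so $E\simeq1.9M_G$.}
Other routes to universality have their own limits. A $U(N)$ symmetry of
$K$~\cite{HLW} contains a flavor symmetry by assumption, is broken by gauge
and Yukawa couplings, and does not fix $m_0/\mg$. Dilaton
domination~\cite{dilaton} and factorized moduli spaces~\cite{Conlon} give
universality only at leading order, and string loops generically violate
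it~\cite{LN}. Vanishing $F$ terms give a universal but negative mass,
$-2\mg^2$, which has to be repaired by other contributions~\cite{DP}.

In this paper we show that a symmetry does forbid Eq.~(\ref{eq:bad}), and
that it can coexist with a large top Yukawa coupling. We construct a model in
which the sfermion mass matrices at an input scale $Q_0\ll M_*\lesssim M_G$
are
\begin{equation}
 m_{\tilde f}^2=\mg^2\Big[\,{\bf 1}+\xi Y_f\,{\bf 1}
 +\mbox{(calculable loops)}+{\cal O}(Q_0^2/M_*^2)\Big].
 \label{eq:main}
\end{equation}
The second term is a flavor-blind hypercharge $D$ term. The loops violate
flavor only through the Yukawa matrices. All other flavor structure at the
cutoff, which is arbitrary, is confined to the last term. For
$Q_0=10^{14}$~GeV and $M_*=10^{18}$~GeV, that term is six orders of magnitude
smaller than in Ref.~\cite{IIY}. To our knowledge, this is the first
realization of $m_0=\mg$ whose sensitivity to the cutoff is suppressed by a
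power of a freely chosen scale, to all orders in perturbation theory.

The symmetry is a hypothesis on the theory at the cutoff, and it takes the
place of the large-cutoff hypothesis. We derive its consequences but do not
derive it from string theory.

Section~\ref{sec:sym} introduces the symmetry and the model.
Section~\ref{sec:min} establishes Eq.~(\ref{eq:main}) and gives the other
boundary conditions. Section~\ref{sec:phen} solves the electroweak conditions
analytically, and section~\ref{sec:con} discusses the result and its limits.

\section{Possible Symmetry Origin}
\label{sec:sym}

We set $M_G=1$ unless it is displayed, and write the Lagrangian with a chiral
compensator $\phi$:
\begin{equation}
 {\cal L}=-3\int d^4\theta\,|\phi|^2e^{-K/3}
 +\Big(\int d^2\theta\,\phi^3W+\hc\Big)+\mbox{(gauge kinetic terms)} .
\end{equation}

A symmetry that forbids Eq.~(\ref{eq:bad}) has to move $Z$ in both directions
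of the complex plane. To see this, let a group act on $Z$ by isometries, and
suppose that the closure of the orbit of the vacuum has dimension less than
two. The squared distance $f$ from this set is invariant. At the vacuum it
obeys $f=\partial f=0$ and $\partial\bar\partial f>0$. Multiplying a kinetic
term by $1+cf$ is then allowed and has the same effect as
Eq.~(\ref{eq:bad}). For example, the real shift used in Ref.~\cite{CPsafe} to
remove CP phases still allows $(Z+Z^*)^2\Phi^\dagger\Phi$.

We therefore consider complex shifts:
\begin{equation}
 \begin{gathered}
 Z\to Z+a,\qquad \phi\to e^{\lambda/3}\phi,\qquad
 \Phi_i\to e^{-w_i\lambda}\Phi_i ,\\
 \lambda=a^*Z+\tfrac12|a|^2+i\alpha ,
 \end{gathered}
 \label{eq:sym}
\end{equation}
with constant $a\in\mathbb C$ and $\alpha\in\mathbb R$. We call $w_i$ the
weight of $\Phi_i$. Two shifts commute up to a phase $\alpha$, so the group
is the Heisenberg group, and its center is an $R$ symmetry with charges
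$2w_i$.%
\footnote{The $w_i$ are analogous to modular weights~\cite{dilaton}. The
Heisenberg symmetry of no-scale supergravity~\cite{Heis} is realized
differently. It shifts the matter fields together with a modulus, and it
gives vanishing scalar masses.}
Since $|Z|^2\to|Z|^2+\lambda+\lambda^*$, the only invariant function of $Z$
and $\phi$, up to reparametrization, is
\begin{equation}
 \C=|\phi|^2e^{-|Z|^2/3}.
\end{equation}

The Lagrangian is invariant when $K-|Z|^2$ is invariant and
$W\to e^{-\lambda}W$. Evaluating the first condition at $a=-Z$ gives
\begin{equation}
 K=|Z|^2+k\big(e^{w_i|Z|^2/2}\Phi_i,\ e^{w_i|Z|^2/2}\Phi_i^\dagger\big),
 \label{eq:K}
\end{equation}
where $k$ is an arbitrary function that is neutral under $\alpha$. Likewise,
$W$ contains only monomials of total weight one, with constant coefficients,
and the gauge kinetic functions do not depend on $Z$. If the quarks and
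leptons have weight zero, $Z$ drops out of their K\"ahler metric for any $k$.
This is the minimal form.

The Yukawa couplings present the obstacle noted in Ref.~\cite{IIY}.
Eq.~(\ref{eq:K}) gives $m_i^2=(1-3w_i)\mg^2$ at tree level (see
Eq.~(\ref{eq:exact}) below). The weights in an invariant Yukawa coupling add
up to one, so the three squared masses add up to zero and cannot all equal
$\mg^2$. We could let the top Yukawa coupling $y_t$ break the symmetry, but
then $c_{ij}|y_t|^2e^{|Z|^2}\Phi_i^\dagger\Phi_j$ would be allowed with no
suppression by any scale.

We avoid the obstacle by putting the whole weight of each Yukawa coupling on
a Higgs doublet, which carries no flavor. This doublet is then mixed with
another one through a mass term. For $x=u,d$ we introduce two doublets
$h_x,h'_x$ with the gauge charges of the MSSM doublet $H_x$, and one doublet
$\bar h_x$ with the opposite charges. We also add spectators
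$\Psi_{q,u,e}$ and $\bar\Psi_{q,u,e}$ with the gauge charges of
${\bf10}+\overline{\bf10}$ of $SU(5)$. All quarks and leptons have weight
zero. The other weights are
\begin{equation}
 \begin{array}{c|ccc|ccc|cc|cc|cc}
  & h_u & h'_u & \bar h_u & h_d & h'_d & \bar h_d
  & \Psi_q & \bar\Psi_q & \Psi_u & \bar\Psi_u & \Psi_e & \bar\Psi_e\\ \hline
  w & -1 & 1 & 1 & 0 & 1 & 2 & 2 & 0 & 1 & 1 & 1 & 3
 \end{array}
 \label{eq:weights}
\end{equation}
With these values, every anomaly of Eq.~(\ref{eq:sym}) that involves a
standard-model gauge field cancels (see the Appendix). We impose matter
parity, and we give a separate $Z_2$ parity to $h_d$, to each $\bar h_x$ and
to each spectator. The superpotential is $W=W_Y+W_M+W_0(Z)$, where
\begin{align}
 W_Y&=\hat y_u\,q\,\bar u\,h'_u+\hat y_d\,q\,\bar d\,h'_d
      +\hat y_e\,\ell\,\bar e\,h'_d ,\\
 W_M&=\sum_{x=u,d}\bar h_x\big[M'_x(Z)h'_x-M_x(Z)h_x\big]
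      +\sum_\Psi M_\Psi(Z)\bar\Psi\Psi .
\end{align}
The Yukawa part $W_Y$ is invariant. The shift symmetry and the separate
parities are broken only softly, by the mass terms $W_M$ and the Polonyi
superpotential $W_0$. The masses are arbitrary holomorphic functions of $Z$.
They and their derivatives are at most of order $Q_0$, the scale of the heavy
states.

Our hypothesis can now be stated. The theory at the cutoff, including its
regulator, is invariant under Eq.~(\ref{eq:sym}) and the parities when $W_0$
and the masses are treated as spurions, and $Z$ is the only source of
supersymmetry breaking. Otherwise the theory is arbitrary. In particular, it
contains every allowed higher-dimensional operator with arbitrary flavor
structure.

\section{Protected Minimality}
\label{sec:min}

We assume a vacuum with vanishing energy. A shift moves it to $Z=0$ and
changes only the form of the functions in $W_M$ and $W_0$. For example, the
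stable Polonyi vacuum of $W_0\propto Z+2-\sqrt3$, located at
$Z=\sqrt3-1$~\cite{Nilles}, becomes the vacuum at the origin of
$W_0=\mg(1+Z)e^{(\sqrt3-1)Z}$. Taking $\mg$ real, the background is
\begin{equation}
 \begin{gathered}
 Z=F\theta^2,\qquad |F|^2=3\mg^2,\qquad \phi=1+\mg\theta^2,\\
 \ln\C=\mg(\theta^2+\bar\theta^2)-\mg^2\theta^4 ,
 \end{gathered}
 \label{eq:bg}
\end{equation}
where $\theta^4\equiv\theta^2\bar\theta^2$. We work at leading order in
$\mg$, with $Q_0$, $M_*$ and $M_G$ fixed.

\subsection{Insensitivity to the cutoff}
\label{sec:UV}

Rescale $\Phi_i\to\Phi_i/\phi$, so that the visible fields have canonical
dimension. We claim that the soft terms are determined by
\begin{align}
 {\cal L}_{\rm ren}={}&\int d^4\theta\Big[\sum_i
 e^{(w_i-1/3)|Z|^2}\Phi_i^\dagger\Phi_i
 +\Big(\kappa\,\frac{\phi^*}{\phi}\,e^{-|Z|^2/3}h_uh'_d+\hc\Big)\Big]
 \nonumber\\
 &+\Big(\int d^2\theta\,(W_Y+\phi W_M)+\hc\Big)
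 +\mbox{(gauge kinetic terms)},
 \label{eq:ren}
\end{align}
with a constant $\kappa$, up to a hypercharge $D$ term and relative
corrections of order $Q_0^2/M_*^2$. The proof has three steps.

{\it Invariant operators of dimension at most four.} Without derivatives on
the background, these follow from Eq.~(\ref{eq:K}). The kinetic matrices are
constants and can be normalized. Among the holomorphic bilinears, only
$h_uh'_d$ has weight zero and even parities, and none has weight one and even
parities.

Consider next cubic terms in $W$. If a field with its own parity appears, it
appears twice. The third field must then be $h_u$, $h'_u$ or $h'_d$, which is
impossible because the square of a multiplet has integer isospin. Of the
remaining cubic terms, the weights and matter parity leave only $W_Y$.

Finally, let superderivatives act on $Z$ or $\ln\C$, both of which are
dimensionless. A $D$ term of dimension at most four then needs a visible
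factor of dimension less than two. The only gauge-invariant, parity-even
candidate is the hypercharge field strength ${\cal W}_Y^\alpha$. The term
$\int d^4\theta\,{\cal W}_Y^\alpha D_\alpha Z$ is a total derivative by the
Bianchi identity. This leaves
$\int d^4\theta\,{\cal W}_Y^\alpha D_\alpha\ln\C$, which in the background
(\ref{eq:bg}) is a Fayet--Iliopoulos term of order $\mg^2$. It gives the
shift $\xi Y_i\mg^2$ in Eq.~(\ref{eq:main}).

{\it Large terms built from spurions.} Products of heavy masses might produce
a constant in $W$, or a Higgs mass, far above the scale of supersymmetry
breaking. To exclude this, combine $\alpha=\pi$ with the parities of $h_d$,
$\bar h_u$ and the three $\bar\Psi$'s. The result is a discrete $R$
transformation under which $W$ must be odd, $h_x$ and $h'_x$ are odd, and
$\bar h_x$ are even. Every term of $W_M$ is odd, so the heavy masses do not
break this symmetry. A constant, the products of one of $h_u,h'_u$ with one
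of $h_d,h'_d$, and $\bar h_u\bar h_d$ are all even. None of them can appear
in $W$ without the spurion $W_0$.

An insertion of $W_0$ costs a factor $\mg$. The only such operator that
contributes to the soft terms at leading order is $W\supset W_0h_uh'_d$. A
K\"ahler transformation absorbs it into $\kappa$.

{\it Operators of higher dimension.} Since $M_*\lesssim M_G$, these include
the gravitational vertices and the couplings of the fluctuations of $Z$.
Power divergences only renormalize the coefficients of allowed operators, one
of which is $M_G^2$ itself. They cannot alter the form (\ref{eq:K}), unlike
in a general supergravity theory~\cite{CLM}. We may therefore use a
mass-independent subtraction scheme.

The soft terms are the $\theta$ components of the dimensionless coefficient
superfields in the action for the light fields, and each $\theta^2$ brings a
factor $\mg$. By dimensional analysis, a contribution to such a coefficient
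of order $M_*^{-n}$ is homogeneous of degree $n$ in the heavy masses, up to
logarithms. Now reverse the signs of all the barred fields $\bar h_x$ and
$\bar\Psi$. This reverses every heavy mass and leaves the light fields
unchanged, so each diagram contains an even number of mass insertions.
Propagator denominators and loop integrals supply only even powers of mass.
Hence $n$ is even, and the leading correction is of order $Q_0^2/M_*^2$. This
proves the claim.

\medskip
All the $Z$-dependent couplings in Eq.~(\ref{eq:ren}) are flavor singlets.
Its $U(3)^5$ flavor symmetry is thus an accidental symmetry, broken only by
$\hat y_{u,d,e}$. At every loop order, including the threshold at $Q_0$, the
soft terms derived from it are $U(3)^5$-covariant functions of the Yukawa
matrices. This is minimal flavor violation in the sense of Ref.~\cite{MFV}.
It remains to find the leading term, which we now do.

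Above $Q_0$ the masses can be written down to all orders. The kinetic
function at the renormalization scale $Q$ is $e^{(w_i-1/3)|Z|^2}$ times an
invariant, that is, a function of $\C$. The scale symmetry implemented by the
compensator allows $\C$ to enter only through $Q^2/\C$. Therefore
\begin{equation}
 {\cal Z}_i=e^{(w_i-1/3)|Z|^2}\,z_i(Q^2/\C),
 \qquad \frac{d\ln z_i}{d\ln Q}=-2\gamma_i ,
\end{equation}
where $z_i$ is the supersymmetric wave-function factor and $\gamma_i$ is the
anomalous dimension. The soft mass is minus the $\theta^4$ component of
$\ln{\cal Z}_i$~\cite{GR}. Expanding in $\delta\ln Q=-\frac12\ln\C$ with
Eq.~(\ref{eq:bg}) gives
\begin{equation}
 m_i^2(Q)=\mg^2\Big[1-3w_i+\xi Y_i+\gamma_i
 +\frac12\frac{d\gamma_i}{d\ln Q}\Big],\qquad Q>Q_0 .
 \label{eq:exact}
\end{equation}
For $w_i=0$ the leading term is $\mg^2$, and Eq.~(\ref{eq:main}) follows. No
large logarithm of $M_*/Q_0$ disturbs it.

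The form of Eq.~(\ref{eq:exact}) is known. Its last term is anomaly
mediation~\cite{AMSB}, and trajectories of this type were found by Pomarol
and Rattazzi from the $D$ term of a gauged $R$ symmetry~\cite{PR} (see also
Ref.~\cite{JJ}). Those constructions assume that direct couplings such as
Eq.~(\ref{eq:bad}) are absent. Here the symmetry forbids them and fixes the
size of the effective $D$ term. It also fixes the one-loop term $\gamma_i$,
which in general depends on the regulator~\cite{oneloop}.

\subsection{Boundary conditions at the input scale}
\label{sec:bc}

At $Q_0$ the equation of motion of $\bar h_x$ sets $h'_x=r_x(Z)h_x$, where
$r_x=M_x/M'_x$. We absorb the phase of $r_x(0)$ into the couplings and define
\begin{equation}
 \tan\chi_x=|r_x(0)|,\quad s_x=\sin\chi_x,\quad c_x=\cos\chi_x,\quad
 \Lambda_x=F\,\partial_Z\ln r_x .
\end{equation}
Adding the kinetic terms of $h_x$ and $h'_x$ gives the kinetic function
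\begin{equation}
 \frac1{c_x^2}\Big\{1+s_x^2(\Lambda_x\theta^2+\hc)
 +\big[(3w_x-1)c_x^2\mg^2+2s_x^2\mg^2+s_x^2|\Lambda_x|^2\big]\theta^4\Big\},
\end{equation}
with $w_u=-1$ and $w_d=0$. The canonical light doublet $H_x$ is thus defined
by
\begin{equation}
 h_x=c_x(1-s_x^2\Lambda_x\theta^2)H_x,\qquad
 h'_x=s_x(1+c_x^2\Lambda_x\theta^2)H_x .
 \label{eq:light}
\end{equation}
Its squared mass is $s_x^4|\Lambda_x|^2$ minus the square bracket above.
Inserting Eq.~(\ref{eq:light}) in $W_Y$ gives the MSSM Yukawa matrices
$y_u=s_u\hat y_u$ and $y_{d,e}=s_d\hat y_{d,e}$, together with the $A$ terms.
At tree level, and omitting $\xi$ from now on, we find
\begin{align}
 m_{\tilde f}^2&=\mg^2\,{\bf1},\qquad
 A_u=-c_u^2\Lambda_u,\qquad A_d=A_e=-c_d^2\Lambda_d,
 \label{eq:bc1}\\
 m_{H_u}^2&=(1+3\cos2\chi_u)\,\mg^2-\tan^2\!\chi_u\,|A_u|^2,
 \label{eq:bc2}\\
 m_{H_d}^2&=(1-3s_d^2)\,\mg^2-\tan^2\!\chi_d\,|A_d|^2 .
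 \label{eq:bc3}
\end{align}
The trilinear couplings are proportional to the Yukawa matrices for arbitrary
functions $M_x(Z)$ and $M'_x(Z)$.%
\footnote{Tree-level $A$ terms from spurion-dependent mixing with heavy
fields were studied in Ref.~\cite{treeA}.}

The $\kappa$ term in Eq.~(\ref{eq:ren}) is a GM term. In terms of the light
fields it is $\int d^4\theta\,{\cal G}H_uH_d$, where
\begin{equation}
 {\cal G}=\kappa c_us_d\,(1+\mg\bar\theta^2)(1-\mg^2\theta^4)
 \big[1-(\mg+s_u^2\Lambda_u-c_d^2\Lambda_d)\theta^2\big].
\end{equation}
The $\bar\theta^2$ component of ${\cal G}$ is $\mu$, and the $\theta^4$
component is $-B_0\mu$. Hence
\begin{equation}
 \mu=\kappa c_us_d\,\mg,\qquad
 B_0=2\mg+A_d-\tan^2\!\chi_u\,A_u .
 \label{eq:B}
\end{equation}
The corresponding relation in Ref.~\cite{IIY} is subject to unknown
corrections of order $M_G/M_*\sim10^{-1}$. By section~\ref{sec:UV}, the
unknown corrections to Eq.~(\ref{eq:B}) are of order $Q_0^2/M_*^2$.

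A small $s_d$ is natural, since the parity of $h_d$ is restored as
$M_d\to0$. It makes $\mu\ll\mg$, brings $m_{H_d}^2$ close to $\mg^2$, and
suppresses the bottom and tau Yukawa couplings.

Gaugino masses vanish at tree level. From here on we take constant doublet
masses, so that $A_x=0$ and $B_0=2\mg$, and a common function $M_\Psi(Z)$ for
the spectators. Below $Q_0$ the holomorphic gauge couplings are
\begin{equation}
 \frac{8\pi^2}{g_i^2(Q)}={\rm const}+b_i\ln\frac{\phi}{Q}-3\ln M_\Psi(Z),
 \qquad b_i=\Big(\frac{33}5,\,1,\,-3\Big).
\end{equation}
Their $\theta^2$ components give, up to a common sign,
\begin{equation}
 M_i=\frac{g_i^2}{16\pi^2}\big(b_i\mg-3F\,\partial_Z\ln M_\Psi\big).
\end{equation}
For $g_i^2\simeq0.5$, a slope $|\partial_Z\ln M_\Psi|\simeq6$ gives
$|M_i|\sim0.1\,\mg$. The accompanying gauge-mediated scalar masses are flavor
blind and of order $M_i^2$. We have thus recovered the hierarchy
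$m_0=\mg\gg|M_i|,|\mu|$ without a large cutoff.

\section{Low-Energy Phenomenology}
\label{sec:phen}

We now check that these boundary conditions admit the observed electroweak
vacuum. We use the one-loop renormalization group (RG) equations with the top
Yukawa coupling dominant, and the tree-level Higgs potential at the stop mass
scale $Q$. We consider $3\lesssim\tan\beta\lesssim20$ and neglect
$m_{Z^0}^2$ against $\mu^2$.

\subsection{Electroweak symmetry breaking and the top mass}

Define
\begin{equation}
 \rho=\exp\Big(-\frac3{4\pi^2}\int_{\ln Q}^{\ln Q_0}|y_t|^2\,d\ln Q'\Big),
 \qquad 0<\rho<1 .
\end{equation}
By Eq.~(\ref{eq:RG}) in the Appendix, the sum $X$ of $m_{H_u}^2$ and the two
stop squared masses is multiplied by $\rho$ between $Q_0$ and $Q$. The change
of $m_{H_u}^2$ is half the change of $X$. Eqs.~(\ref{eq:bc1}) and
(\ref{eq:bc2}) then give
\begin{equation}
 \frac{m_{H_u}^2(Q)}{\mg^2}
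 =\frac{3\rho-1}2+\frac32(1+\rho)\cos2\chi_u+\delta ,
 \label{eq:mHu}
\end{equation}
where $\delta$ collects the gaugino, hypercharge and higher-loop
contributions.

A light higgsino requires the left-hand side to take a small value $\eta$,
which is fixed in the next subsection. With strictly universal masses the
second term is absent, and one needs the focus-point coincidence
$\rho\simeq1/3$~\cite{FMM,IIY}. This fails for heavy scalars. Evans, Ibe,
Olive and Yanagida found that universality with anomaly-mediated gaugino
masses allows only $\tan\beta\lesssim2$--$3$ for
$\mg\gtrsim30$~TeV~\cite{EIOY}. The restriction can be lifted by free
couplings of the form (\ref{eq:bad}) for the Higgs fields~\cite{EIOY2}, but
one must then assume that the same couplings are absent for the squarks.

In the present model the needed freedom is already there, and it does not
reach the squarks. Eq.~(\ref{eq:mHu}) is solved by
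\begin{equation}
 \cos2\chi_u=\frac{1-3\rho+2(\eta-\delta)}{3(1+\rho)} .
 \label{eq:chi}
\end{equation}
For every $0<\rho<1$ and $|\eta-\delta|\le1/2$, the right-hand side lies
between $-1/2$ and $2/3$. A solution therefore exists whatever the values of
the top mass, $\mg$ and $Q_0$. The dependence of $\delta$ on $\chi_u$ is
continuous, so it only displaces the solution.

For $\rho$ between $0.3$ and $0.45$ and small $\eta-\delta$, the angle
$\chi_u$ is within $3^\circ$ of $45^\circ$. Then $m_{H_u}^2(Q_0)/\mg^2$ lies
between about $1.1$ and $0.75$. The weak scale thus selects a nearly
universal value for the one soft mass that the symmetry leaves far from
determined.

The coupling $\hat y_t=y_t/s_u$ stays perturbative. Gauge interactions only
slow its growth, so at one loop, neglecting $\hat y_b$,
\begin{equation}
 \hat y_t^{-2}(M_*)\ge\hat y_t^{-2}(Q_0)-\frac3{4\pi^2}\ln\frac{M_*}{Q_0}.
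\end{equation}
For $y_t(Q_0)=0.55$, $s_u^2=1/2$ and $M_*/Q_0=10^4$, the right-hand side is
$0.95$.

\subsection{The $B$ term and $\tan\beta$}

The RG evolution of $B$ is driven by the $A$ terms and the gaugino masses, so
$B\simeq B_0=2\mg$. The mass $m_{H_d}^2$ also runs little, and we write
$m_{H_d}^2=\sigma\mg^2$ with $\sigma\simeq1-3s_d^2$. The minimization
conditions are
\begin{equation}
 m_{H_d}^2+|\mu|^2=|B\mu|\tan\beta,\qquad
 m_{H_u}^2+|\mu|^2=|B\mu|\cot\beta .
\end{equation}
The first is a quadratic equation for $|\mu|$, and the second then fixes
$\eta$:
\begin{align}
 \frac{|\mu|}{\mg}&=\tan\beta-\sqrt{\tan^2\beta-\sigma}
 \simeq\frac{\sigma}{2\tan\beta},
 \label{eq:mu}\\
 \eta&=\frac{2|\mu|}{\mg\tan\beta}-\frac{|\mu|^2}{\mg^2}
 \simeq\frac{\sigma-\sigma^2/4}{\tan^2\beta}.
\end{align}
For $\tan\beta\ge3$ we have $0<\eta<0.1$, well inside the range allowed by
Eq.~(\ref{eq:chi}). Given $\mg$ and $\tan\beta$, both conditions are
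therefore met by choosing $\kappa s_d$ and $\chi_u$.

As an illustration, take $\mg=20$~TeV, $\tan\beta=9$ and $s_d=0.15$.
Eq.~(\ref{eq:mu}) gives $|\mu|\simeq1$~TeV, which corresponds to
$\kappa\sim0.5$. For $\rho\simeq0.4$ the geometric mean of the stop masses is
$[\rho(1+\rho)/2]^{1/4}\mg\simeq15$~TeV. This is the order of magnitude
required by a $125$~GeV Higgs boson with little stop mixing~\cite{mh}. We
have not computed the Higgs mass or $\delta$ precisely. Both $\mg$ and
$\tan\beta$ remain free to fit the former.

\section{Conclusions and Discussion}
\label{sec:con}

We have shown that the sfermion spectrum of mSUGRA follows from a softly
broken complex shift symmetry of the Polonyi field. The cutoff can be below
the Planck scale and can violate flavor maximally. Its effect on FCNC's and
on the $B$-term relation is of order $Q_0^2/M_*^2$, to all orders in
perturbation theory. The hierarchy $m_0\gg|M_i|,|\mu|$ of Ref.~\cite{IIY} is
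retained, and electroweak symmetry breaking no longer depends on a special
top mass.

The two realizations can be told apart. For small $A$ terms and small $s_d$,
Eq.~(\ref{eq:mu}) gives $|\mu|\tan\beta\simeq m_0/2$, whereas the
large-cutoff theory gives $|\mu|\tan\beta\simeq m_0$~\cite{IIY,LC}.

The result has three limits. First, the symmetry is global, and quantum
gravity is expected to break it at some level. A hard breaking of relative
size $\epsilon$ would add a term of order $\epsilon$ to Eq.~(\ref{eq:main}),
and our argument does not bound $\epsilon$. Second, the symmetry protects the
squark and slepton masses but not $m_{H_u}^2$, as the sum rule in
section~\ref{sec:sym} shows. The angle $\chi_u$ must be tuned to obtain
$m_{Z^0}\ll\mg$, so we do not explain the smallness of the weak scale. Third,
the flavor-blind coefficient $\xi$ is not fixed by the symmetry, although it
is not renormalized at one loop above $Q_0$.

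We have left out neutrino masses, whose seesaw couplings would be an
additional source of lepton flavor violation. The cosmology of the Polonyi
field and the gravitino is that of ordinary gravity mediation.

\section*{Appendix: Conventions and Anomalies}

We take $W\supset\mu H_uH_d$ and
$V\supset A_uy_u\,\tilde q\,\tilde{\bar u}H_u+B\mu H_uH_d+\hc$, and similarly
for $A_d$ and $A_e$. Without gaugino masses and $A$ terms, the one-loop RG
equations used in section~\ref{sec:phen} are
\begin{equation}
 \frac{dm_{H_u}^2}{d\ln Q}=\frac{6|y_t|^2}{16\pi^2}X,\qquad
 \frac{dX}{d\ln Q}=\frac{12|y_t|^2}{16\pi^2}X,
 \label{eq:RG}
\end{equation}
where $X=m_{H_u}^2+m_{\tilde q_3}^2+m_{\tilde{\bar u}_3}^2$.

Under Eq.~(\ref{eq:sym}) the rescaled fields transform by
$e^{(1/3-w_i)\lambda}$ and the compensator by $e^{\lambda/3}$. The Konishi
and super-Weyl anomalies~\cite{KL} then shift each gauge kinetic function by
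a multiple of
\begin{equation}
 \lambda\Big[\frac13\Big(3T_G-\sum_iT_i\Big)
 +2\sum_iT_i\Big(w_i-\frac13\Big)\Big]
 =\lambda\Big[T_G+\sum_iT_i(2w_i-1)\Big],
\end{equation}
where $T_G$ and $T_i$ are Dynkin indices. The bracket on the right is listed
in the first three columns below, with $T_i=\sum Y^2$ for hypercharge. The
last two columns give ${\rm Tr}\,Y(2w-1)$, which controls the one-loop
running of $\xi$, and ${\rm Tr}\,Y(2w-1)^2$, which is the anomaly linear in
hypercharge.
\begin{equation}
 \begin{array}{l|ccc|cc}
  & SU(3) & SU(2) & U(1)_Y & {\rm Tr}\,Y(2w-1) & {\rm Tr}\,Y(2w-1)^2\\ \hline
  \mbox{gauginos} & 3 & 2 & 0 & 0 & 0\\
  \mbox{quarks, leptons} & -6 & -6 & -10 & 0 & 0\\
  h_x,\ h'_x,\ \bar h_x & 0 & 1 & 1 & 0 & 16\\
  \Psi_q,\ \bar\Psi_q & 2 & 3 & 1/3 & 4 & 8\\
  \Psi_u,\ \bar\Psi_u & 1 & 0 & 8/3 & 0 & 0\\
  \Psi_e,\ \bar\Psi_e & 0 & 0 & 6 & -4 & -24
 \end{array}
\end{equation}
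Every column sums to zero. The cubic and gravitational $R$ anomalies contain
no standard-model gauge field. They can be canceled by additional spectator
pairs that are gauge singlets, which have no renormalizable couplings to the
visible fields and do not affect our argument.

\end{document}
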